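# Filtering the critical coin: the phase transition in random coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coin with bias $\theta$ is tossed at the times of a hidden renewal process, and a fair coin at all other times. Levin, Pemantle and Peres showed in 2001 that the law of the tosses can change from absolutely continuous to singular, relative to fair tossing, at a critical bias $\theta_c\in(0,1)$. We answer three questions that their work left open. For every renewal process, one estimator recovers the bias whenever the law is singular. When the renewal function grows polynomially, $\theta_c$ is determined by one moment of the unnormalized filter. At $\theta_c$ itself both behaviours occur, and singularity is possible only if $\theta_c$ equals the $L^2$ threshold. For renewal probabilities $(n+1)^{-\gamma}$ with $1/2<\gamma<10/19$, we prove that $\theta_c=(\zeta(2\gamma)-1)^{-1/2}$ and that the critical law is singular. We also locate the threshold for a shift of the critical point in the pinning model with binary disorder.

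**Keywords.** Random coin tossing, nonlinear filtering, renewal process, absolute continuity, parameter estimation, pinning model.

**Subject classifications.** 60G30, 60G35, 60K05, 62M05, 82B44.

## 1. Introduction

This paper concerns detection and estimation for a biased coin hidden among fair ones. A renewal process runs unobserved and visits time $n$ with probability $u_n$. At its visits a coin with bias $\theta$ is tossed, and at all other times a fair coin is tossed. Only the outcomes are recorded, and we call their law $\mu_\theta$.

Harris and Keane (1997) proved that $\mu_\theta\perp\mu_0$ for all $\theta>0$ if $\sum u_n^2=\infty$. They also proved that $\mu_\theta\ll\mu_0$ for $\theta$ below the $L^2$ threshold
$$\theta_s=\Big(\sum_{n\ge1}u_n^2\Big)^{-1/2}.$$
Levin, Pemantle and Peres (2001) discovered that there can be a phase transition at some $\theta_c\in(0,1)$. For $u_n\asymp n^{-\gamma}$ with $1/2<\gamma<1$, they proved singularity when $\theta>2^\gamma/\max_{i\ge1}u_i-1$. They reconstructed $\theta$ from the tosses in that range, and also when $\sum u_n^2=\infty$. Three questions remained.

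1. Does $\mu_\theta\perp\mu_0$ imply $\mu_\theta\perp\mu_{\theta'}$ for all $\theta'\ne\theta$, and can $\theta$ then be reconstructed?
2. What is $\theta_c$, and can it equal $\theta_s$ when there is a phase transition?
3. Is $\mu_{\theta_c}$ singular?

The answer to the first question is yes, for every renewal process (Theorem 4.1). For the second we give a formula for $\theta_c$ when the renewal function grows polynomially, which covers all $u_n\asymp n^{-\gamma}$ with $1/2<\gamma<1$ (Theorem 3.1). The third has no single answer. In that class the critical law is absolutely continuous whenever $\theta_c>\theta_s$. For $\gamma$ close to $1/2$, however, there are power laws with $\theta_c=\theta_s$ and a singular critical law (Theorem 3.2). Both behaviours occur with the same exponent $\gamma$.

We adopt the filtering viewpoint of Papanicolaou and Spiliopoulos (2014), who study a fast hidden diffusion observed in white noise. They express the log-likelihood through the filter, and solve the filter equation by Duhamel's formula against the hidden dynamics. The fluctuations of the likelihood are then governed by two quadratic quantities: the integrated square of the predicted signal, and the integrated square of the hidden autocorrelation. They also work with filters run at a wrong parameter value. In their setting the feedback of the filter on itself vanishes in the limit. Here it has size $\theta^2\sum u_k^2$, and two analogous quantities appear in our analysis of the phase transition. A filter run with a wrong parameter supplies the weights of our estimator.

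Our work is also related to disordered systems, because the likelihood ratio is the partition function of a pinning model at its annealed critical point. For directed polymers on $\mathbb Z^d$, Junk (2022) showed that weak disorder forces bounded moments of every order below $1+2/d$. Junk and Lacoin (2024, 2025) showed that strong and very strong disorder have the same threshold. They also showed that, for the simple random walk with $d\ge3$, weak disorder holds at that threshold. Theorem 3.1 and Corollary 5.2 are renewal counterparts of these results and follow their plan. The use of a quadratic functional to force localization goes back to Carmona and Hu (2006).

For those polymers the $L^2$ threshold is not the critical one (Birkner, 2004; Birkner and Sun, 2010; Berger and Toninelli, 2010). Alexander and Berger (2018) prove the corresponding gap between quenched and annealed critical points for two renewal processes, in a range that corresponds here to $\gamma>3/5$. Theorem 3.2 goes in the opposite direction. We know of no earlier proof, for random coin tossing or for the non-hierarchical pinning model, that a positive $L^2$ threshold can be exactly critical. The variance recursion of the hierarchical model of Derrida, Hakim and Vannimenus (1992) suggests this possibility. Our third moment expansion is of the type used by Caravenna, Sun and Zygouras (2019).

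Section 2 sets up the model and the filtering equations. Section 3 contains the results on the critical bias, and Section 4 treats estimation. Examples and the application to pinning are in Section 5, and conclusions are in Section 6. The supporting proofs are collected in Appendices A and B.

## 2. Formulation of the Problem and Preliminary Results

Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ have independent, identically distributed, finite integer gaps, and put $u_n=\mathbf P(n\in\tau)$. Given $\tau$, the observations $X_1,X_2,\ldots\in\{-1,1\}$ are independent with
$$\mathbb E_\theta[X_n\mid\tau]=\theta\,\mathbf 1_{\{n\in\tau\}},\qquad \theta\in[0,1].$$
We write $\mathbb P_\theta$ for the joint law, $\mu_\theta$ for the law of $X$, and $\mathcal F_n=\sigma(X_1,\dots,X_n)$. The critical bias is
$$\theta_c=\sup\{\theta\in[0,1]:\mu_\theta\ll\mu_0\}.$$

### 2.1 Notation and assumptions

The symbols $\mathbf P$ and $\mathbf E$ act on the renewal process only, with the tosses held fixed. For a function $Y$ of the tosses, $Y^{(j)}$ is the same function evaluated on $(X_{j+1},X_{j+2},\dots)$. Norms $\|\cdot\|_q$ of random variables are taken under $\mu_0$. The relation $u_n\asymp n^{-\gamma}$ means that the ratio lies between two positive constants for all $n\geq1$. Constants $c,C$ are positive and may change from line to line.

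For $S=\{s_1<\dots<s_k\}\subset\{1,2,\dots\}$, put $X_S=\prod_{i\in S}X_i$ and
$$u(S)=\mathbf P(S\subset\tau)=u_{s_1}u_{s_2-s_1}\cdots u_{s_k-s_{k-1}}.$$
Let $R_N=|\tau\cap[0,N)|$ and $U(N)=\mathbf ER_N$. Ordering the $k$ times in the expansion of $R_N^k$ gives
$$\mathbf E R_N^k\le k!\,U(N)^k. \tag{2.1}$$

The following condition is used in Section 3, but not in Section 4.

**Condition 2.1.** We have $\sum u_n^2<\infty$ and $\alpha:=\limsup_{N\to\infty}\log U(N)/\log N>0$.

Under this condition $\alpha\le1/2$ by the Cauchy–Schwarz inequality, and we set
$$p=\frac1{1-\alpha}\in(1,2].$$
If $u_n\asymp n^{-\gamma}$ with $1/2<\gamma<1$, the condition holds and $p=1/\gamma$.

### 2.2 Filtering equations

Let $\Lambda_j=\prod_{i\in\tau\cap[1,j]}(1+\theta X_i)$, and define
$$Z_n=\mathbf E\Lambda_n,\qquad W_n=\mathbf E[\Lambda_n;\,n\in\tau],\qquad m_j(n)=\mathbf E[\Lambda_j;\,n\in\tau]\quad(n>j),\qquad \phi_n=m_{n-1}(n).$$
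Thus $Z_n$ is the density of $\mu_\theta$ with respect to $\mu_0$ on $\mathcal F_n$. The variable $W_n$ is the unnormalized filter, and $m_j(n)$ is the unnormalized prediction at time $j$ of a renewal at time $n$. We add a superscript when the value of $\theta$ has to be displayed.

Since $\Lambda_j-\Lambda_{j-1}=\theta X_j\mathbf 1_{\{j\in\tau\}}\Lambda_{j-1}$, the renewal property gives the Zakai equations
$$Z_j=Z_{j-1}+\theta\phi_jX_j,\qquad m_j(n)=m_{j-1}(n)+\theta u_{n-j}\phi_jX_j. \tag{2.2}$$
Their Duhamel form, and the resulting expansion of the likelihood, are
$$\phi_n=u_n+\theta\sum_{j=1}^{n-1}u_{n-j}\phi_jX_j,\qquad Z_n=\sum_{S\subset[1,n]}\theta^{|S|}u(S)X_S. \tag{2.3}$$
Positivity of $\Lambda_j$ also gives
$$Z_n\ge W_n,\qquad W_{n+k}\ge W_nW_k^{(n)},\qquad 0\le m_j(n)\le 2m_{j-1}(n). \tag{2.4}$$

### 2.3 The dichotomy

The next lemma is known (Harris and Keane, 1997; Levin et al., 2001). We include a short proof.

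**Lemma 2.2.**

1. Either $\mu_\theta\ll\mu_0$, or $\mu_\theta\perp\mu_0$ and $Z_n\to\infty$ $\mu_\theta$-a.s.
2. If $\mu_\theta\ll\mu_0$ and $\theta'<\theta$, then $\mu_{\theta'}\ll\mu_0$.
3. If $\theta<\theta_s$, then $Z_n$ is bounded in $L^2(\mu_0)$. Hence $\theta_c\ge\min(\theta_s,1)$.

*Proof.* The $\mu_0$-a.s. limit $Z_\infty$ is the density of the absolutely continuous part of $\mu_\theta$. The singular part is carried by $\{Z_n\to\infty\}$. Suppose that $e=\mathbb E_0Z_\infty>0$. Splitting on the first renewal $j$ after $n$ and using Fatou's lemma, we get
$$Z_\infty\ge\sum_{j>n}\nu_j(1+\theta X_j)Z_\infty^{(j)},$$
where the $\nu_j\ge0$ are $\mathcal F_n$-measurable and sum to $Z_n$. So $Z_n\le e^{-1}\mathbb E_0[Z_\infty\mid\mathcal F_n]$. Thus $(Z_n)$ is uniformly integrable, which proves part 1.

Flipping each toss independently with probability $(1-\theta'/\theta)/2$ maps $\mu_\theta$ to $\mu_{\theta'}$ and preserves $\mu_0$. This proves part 2. Finally, (2.3) gives $\mathbb E_0Z_n^2\le\sum_{k\ge0}(\theta/\theta_s)^{2k}$. ∎

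## 3. Asymptotic Results for the Filter and the Likelihood

In Subsection 3.1 we identify $\theta_c$, and we decide the critical law unless $\theta_c=\theta_s$. In Subsection 3.2 we show that this exceptional case occurs and behaves differently.

### 3.1 The critical bias

**Theorem 3.1.** Assume Condition 2.1. Then
$$\theta_c=\max\big\{\theta\in[0,1]:\ \|W_n^\theta\|_p\le1\ \text{ for all }n\ge1\big\}. \tag{3.1}$$
If $\theta_c\ne\theta_s$, then $\mu_{\theta_c}\ll\mu_0$, and the density is in $L^q(\mu_0)$ for every $q<p$.

**Remark 1.** Each $n$ in (3.1) gives an upper bound on $\theta_c$ by a finite computation, and these bounds have infimum $\theta_c$. Take $n=1$ and keep only the outcome $X_1=1$. This gives $\theta_c\le2^{1/p}/u_1-1$, which is the bound of Levin, Pemantle and Peres with $i=1$.

*Proof.* Let $\mathcal S$ be the set in (3.1). It is closed, since $W_n^\theta$ is a polynomial in $\theta$ and depends on finitely many tosses.

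We first show that $\mu_\theta\ll\mu_0$ implies $\theta\in\mathcal S$. Suppose that $\|W_n\|_p>1$ for some $n$. Then $\|W_n\|_q>1$ for some $q\in(1,p)$, and we can choose $\beta$ with $1-1/q<\beta<\alpha$. Along a sequence $N\to\infty$ we have $U(N)\ge2N^\beta$. Along it, (2.1) and the Paley–Zygmund inequality give $\mathbf P(R_N\ge N^\beta)\ge1/8$. Since $\beta q/(q-1)>1$, the events of Lemma A.1 satisfy
$$\mu_0(\mathcal E_N)\to0,\qquad \liminf\mu_\theta(\mathcal E_N)\ge1/8$$
along this sequence. So $\mu_\theta$ is not absolutely continuous.

It follows that $[0,\theta_c]\subset\mathcal S$. Conversely, if $\theta\in\mathcal S$ and $\theta>\theta_s$, then Lemma A.2 shows that $Z_n$ is bounded in $L^q$ for all $q<p$, and so $\mu_\theta\ll\mu_0$. Every $\theta\in(\theta_c,1]$ exceeds $\theta_s$ and therefore lies outside $\mathcal S$. This proves (3.1).

If $\theta_c>\theta_s$, the same application of Lemma A.2 at $\theta_c\in\mathcal S$ gives the last claim. If $\theta_c<\theta_s$, it follows from Lemma 2.2. ∎

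### 3.2 The likelihood at the $L^2$ threshold

In this subsection $u_n\asymp n^{-\gamma}$ with $1/2<\gamma<1$, and $\varepsilon=2\gamma-1$.

**Theorem 3.2 (Singularity at the critical bias).** Suppose that $\theta_s\le1$, that $c_1\le(n+1)^\gamma u_n\le c_2$ for all $n\ge1$, and that
$$\big(16(c_2/c_1)^2+3\big)\,\varepsilon<1. \tag{3.2}$$
Then $\theta_c=\theta_s$ and $\mu_{\theta_c}\perp\mu_0$. Moreover, at $\theta=\theta_c$ the relative entropy $\mathbb E_\theta\log Z_n$ is of exact order $\log n$.

For larger exponents the opposite holds.

**Proposition 3.3.** If $2/3<\gamma<1$ and $\theta_s<1$, then $\theta_c>\theta_s$. Consequently $\mu_{\theta_c}\ll\mu_0$.

**Remark 2.** The inequality $\theta_c>\theta_s$ is a variant of the known gaps cited in the introduction. We prove it in Appendix B because our hypothesis concerns only $u_n$. The consequence for $\mu_{\theta_c}$ comes from Theorem 3.1.

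Both proofs use an auxiliary renewal process. At $\theta=\theta_s$ the numbers $\theta^2u_k^2$, $k\ge1$, form a probability distribution. Let $\xi$ have this law and let $\bar f(t)=P(\xi>t)$, so that $\bar f(t)\asymp(t+1)^{-\varepsilon}$. The associated renewal sequence is
$$v_0=1,\qquad v_n=\sum_{S:\,\max S=n}\theta^{2|S|}u(S)^2,$$
and we put $V(t)=\sum_{y\le t}v_y$. For integers $t\geq0$ we have $\sum_{y\le t}v_y\bar f(t-y)=1$. This identity and its sum over $0,\dots,t$ give
$$\frac{t+1}{\sum_{k=0}^t\bar f(k)}\le V(t)\le\frac1{\bar f(t)}. \tag{3.3}$$
In particular, $V(t)\asymp(t+1)^\varepsilon$.

*Proof of Theorem 3.2.* Fix $\theta=\theta_s$. For $N\ge2$, the likelihood ratio of the tosses in the block $(N,2N]$ is
$$L_N=\sum_{S\subset(N,2N]}\theta^{|S|}u(S)X_S.$$
We show that its variance stays away from zero and that its third moment stays bounded.

*Step 1: the variance.* Grouping the sets $S$ by their first and last elements, we obtain
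$$\sigma_N^2:=\mathbb E_0(L_N-1)^2=\theta^2\sum_{N<a\le b\le2N}u_a^2\,v_{b-a}\asymp N^{1-2\gamma}N^{\varepsilon}=1. \tag{3.4}$$

*Step 2: expansion of the third moment.* The expectation $\mathbb E_0X_{S_1}X_{S_2}X_{S_3}$ equals one if each time in the union lies in exactly two of the three sets. Otherwise it is zero. Label each time by the pair of sets that contains it, and group consecutive times with the same label into stretches. Let the $i$th stretch run from $a_i$ to $b_i$.

All three sets are nonempty, so the number $r$ of stretches is at least two. There are $3\cdot2^{r-1}$ sequences of labels. Summing over the interior of the $i$th stretch gives the factor $\theta^2v_{b_i-a_i}$.

For $i\ge2$, one of the two sets in stretch $i$ was last used at $b_{i-1}$. The other is the set absent from stretch $i-1$, and it was last used at $b_{i-2}$, with the convention $b_0=0$. Therefore
$$\mathbb E_0(L_N-1)^3=3\sum_{r\ge2}\ \sum\ \theta^2u_{a_1}^2v_{b_1-a_1}\prod_{i=2}^r2\theta^2\,u_{a_i-b_{i-1}}\,u_{a_i-b_{i-2}}\,v_{b_i-a_i}, \tag{3.5}$$
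where the inner sum is over $N<a_1\le b_1<a_2\le\dots\le b_r\le2N$.

Put $x_i=a_i-b_{i-1}$, $y_i=b_i-a_i$ and $z_i=x_i+y_i$. Then $a_i-b_{i-2}=x_i+z_{i-1}$. So the product in (3.5) is an iterate of the positive operator
$$\mathcal Kg(z)=2\theta^2\sum_{x\ge1,\ y\ge0}u_x\,u_{x+z}\,v_y\,g(x+y).$$

*Step 3: a supersolution.* Let $\lambda=\gamma/2$ and $g(z)=(z+1)^{-\lambda}$. Then $\lambda-\varepsilon=(1-3\varepsilon)/4>0$. Comparing a sum with an integral gives $\bar f(t)\ge\theta^2c_1^2\varepsilon^{-1}(t+2)^{-\varepsilon}$. By (3.3),
$$\theta^2V(t)\le c_1^{-2}\varepsilon\,(t+2)^\varepsilon\qquad\text{for all real }t\ge0.$$
For $x\ge1$ we have $t+2\le x+t+1$, and so
$$\theta^2\sum_{y\ge0}v_y\,g(x+y)=\theta^2\int_0^\infty V(t)\,\lambda(x+t+1)^{-\lambda-1}dt\le\frac{\varepsilon\lambda}{c_1^2(\lambda-\varepsilon)}(x+1)^{\varepsilon-\lambda}.$$
Since $\varepsilon-\lambda-\gamma=\lambda-1$, it follows that
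$$\mathcal Kg(z)\le\frac{2c_2^2\,\varepsilon\lambda}{c_1^2(\lambda-\varepsilon)}\int_0^\infty x^{\lambda-1}(x+z+1)^{-2\lambda}dx=\frac{2c_2^2\,\varepsilon\lambda}{c_1^2(\lambda-\varepsilon)}\,B(\lambda,\lambda)\,g(z).$$
By log-convexity of $\Gamma$, the beta function satisfies
$$B(\lambda,\lambda)=\frac2\lambda\,\frac{\Gamma(1+\lambda)^2}{\Gamma(1+2\lambda)}\le\frac2\lambda.$$
Hence $\mathcal Kg\le\kappa g$ with
$$\kappa=\frac{16(c_2/c_1)^2\,\varepsilon}{1-3\varepsilon},$$
and $\kappa<1$ by (3.2).

Insert the factor $g(z_r)/g(2N)\ge1$ in (3.5). Then sum over $(x_r,y_r),\dots,(x_2,y_2)$ in that order, dropping the upper limit $2N$. What remains of the product is at most $\kappa^{r-1}g(b_1)/g(2N)\le2\kappa^{r-1}$. Thus
$$\mathbb E_0(L_N-1)^3\le\frac{6\kappa}{1-\kappa}\,\sigma_N^2\le C.$$

*Step 4: conclusion.* Since $L_N\ge0$, we have $|L_N-1|^3\le(L_N-1)^3+2$. The Cauchy–Schwarz inequality and (3.4) now give
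$$\mathbb E_0|L_N-1|\ge\frac{\sigma_N^4}{\mathbb E_0|L_N-1|^3}\ge c\qquad\text{for all }N\ge2. \tag{3.6}$$
Suppose that $\mu_\theta\ll\mu_0$. Then $L_N-1=\mathbb E_0[Z_\infty-Z_N\mid X_{N+1},\dots,X_{2N}]$, which tends to zero in $L^1$. This contradicts (3.6). By Lemma 2.2, $\mu_{\theta_s}\perp\mu_0$ and $\theta_c=\theta_s$.

For the entropy, Jensen's inequality gives
$$\mathbb E_\theta\log Z_n\le\log\mathbb E_0Z_n^2=\log V(n)\le C\log n.$$
Relative entropy with respect to a product measure is superadditive over disjoint blocks. By (3.6) and Pinsker's inequality, each block $(2^i,2^{i+1}]$ contributes at least a positive constant. This gives the lower bound. ∎

## 4. On Reconstructing the Bias

In this section the renewal process is arbitrary. We build the estimator from a filter that does not know the true bias.

Let $t_1,t_2,\dots$ enumerate the rationals in $[0,1]$ together with $\theta_c$, and put $\bar Z_n=\sum_i2^{-i}Z_n^{t_i}$. This is strictly positive, since one of the $t_i$ is zero. By (2.2),
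$$\bar Z_n=\bar Z_{n-1}(1+w_nX_n),\qquad w_n=\frac{\sum_i2^{-i}t_i\phi_n^{t_i}}{\bar Z_{n-1}}\in[0,1),$$
and $w_n$ is $\mathcal F_{n-1}$-measurable. Fix $k\ge1$ with $u_k>0$. Whenever the denominator is nonzero, define
$$\hat\theta_n=\frac{\sum_{j\le n}w_jX_jX_{j+k}}{u_k\sum_{j\le n}w_jX_j}.$$

**Theorem 4.1.** If $\mu_\theta\perp\mu_0$, then $\mu_\theta$-almost surely $\bar Z_n\to\infty$ and
$$|\hat\theta_n-\theta|=O\big((\log\bar Z_n)^{-a}\big)\qquad\text{for every }a<1/2.$$
For $\theta\neq\theta'$, the laws $\mu_\theta$ and $\mu_{\theta'}$ are mutually singular if and only if at least one of them is singular with respect to $\mu_0$.

*Proof.* Let $\mu_\theta\perp\mu_0$. By Lemma 2.2 there is $t_i\le\theta$ with $\mu_{t_i}\perp\mu_0$: take $\theta_c$ if $\theta=\theta_c$, and a rational in $(\theta_c,\theta)$ otherwise. The event $\{Z_n^{t_i}\to\infty\}$ has $\mu_{t_i}$-probability one and is increasing in the tosses. Coupling the tosses given $\tau$ shows that $\mu_\theta$ stochastically dominates $\mu_{t_i}$. Hence $\bar Z_n\to\infty$ $\mu_\theta$-a.s.

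Put $D_n=\sum_{j\le n}w_jX_j$ and $H_n=\sum_{j\le n}w_j^2$. Since $\log(1+x)\le x-x^2/6$ on $(-1,1]$,
$$D_n\ge\log\bar Z_n+H_n/6. \tag{4.1}$$
The renewal property gives the identity
$$\mathbb E_\theta[X_jX_{j+k}\mid\mathcal F_{j-1}]=\theta^2u_k\,\mathbb P_\theta(j\in\tau\mid\mathcal F_{j-1})=\theta u_k\,\mathbb E_\theta[X_j\mid\mathcal F_{j-1}].$$
So $\eta_j=w_jX_j(X_{j+k}-\theta u_k)$ has conditional mean zero given $\mathcal F_{j-1}$. It is $\mathcal F_{j+k}$-measurable and satisfies $|\eta_j|\le2w_j$.

Along each residue class modulo $k+1$, the partial sums of the $\eta_j$ therefore form a martingale with predictable variation at most $4H_n$. A square-integrable martingale $M$ satisfies $M_n=O((1+\langle M\rangle_n)^{1-a})$ a.s. for every $a<1/2$ (Neveu, 1975, Chapter VII). Together with (4.1), this gives for $0<a<1/2$
$$\hat\theta_n-\theta=\frac{\sum_{j\le n}\eta_j}{u_kD_n}=O(D_n^{-a})=O\big((\log\bar Z_n)^{-a}\big).$$

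Now define $\Psi(X)=\lim\hat\theta_n$ if $\bar Z_n\to\infty$ and the limit exists, and $\Psi(X)=0$ otherwise. We have shown that $\Psi=\theta>0$ almost surely under each singular $\mu_\theta$. Under each absolutely continuous $\mu_\theta$ we have $\Psi=0$ almost surely, because $\bar Z_n$ is a positive $\mu_0$-martingale. This proves the "if" part.

Suppose finally that both laws are absolutely continuous. The events $\{\liminf Z_n^\theta>0\}$ and $\{\liminf Z_n^{\theta'}>0\}$ are increasing and have positive $\mu_0$-probability. By the Harris correlation inequality, so does their intersection. Both densities are positive there, so the laws are not mutually singular. ∎

## 5. Examples

We use Kaluza's theorem: a log-convex sequence with $u_0=1$ and $0<u_n\le1$ is a renewal sequence (see Kingman, 1972, Chapter 1). The gaps are almost surely finite when $\sum u_n=\infty$.

### 5.1 A singular critical law

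Take $u_n=(n+1)^{-\gamma}$. Then $c_1=c_2=1$, and (3.2) reads $\gamma<10/19$. Theorem 3.2 gives
$$\theta_c=\big(\zeta(2\gamma)-1\big)^{-1/2}\in(0,1)\quad\text{and}\quad\mu_{\theta_c}\perp\mu_0\qquad\text{for }\tfrac12<\gamma<\tfrac{10}{19}.$$

### 5.2 An absolutely continuous critical law

Fix any $\gamma\in(1/2,1)$ and $\rho\in(2^{\gamma-1},1)$. For $0<\delta<1$, take the log-convex sequence
$$u_n=(1-\delta)\rho^n+\delta(n+1)^{-\gamma}.$$
For $q\in[1/\gamma,2]$, let $\vartheta(q)\in(0,1)$ be the solution of $\rho\|1+\vartheta X_1\|_q=1$. It is continuous and strictly decreasing in $q$.

**Proposition 5.1.** As $\delta\downarrow0$, we have $\theta_s\to\vartheta(2)$ and $\theta_c\to\vartheta(1/\gamma)$. Hence, for small $\delta$, we have $\theta_s<\theta_c<1$ and $\mu_{\theta_c}\ll\mu_0$.

*Proof.* The first limit follows from $\sum_{n\ge1}u_n^2\to\rho^2/(1-\rho^2)$. The case $n=1$ of (3.1) gives $\limsup\theta_c\le\vartheta(1/\gamma)$.

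For the lower bound, fix $\theta<\vartheta(1/\gamma)$. Choose $q\in(1/\gamma,2)$ with $\kappa:=\rho\|1+\theta X_1\|_q<1$. Write $u_n=\rho^n+r_n$, so that $\|r\|_{\ell^q}\le C\delta$. Split the Duhamel formula (2.3) accordingly, as $\phi_n=\phi_n'+\phi_n''$, where
$$\phi_1'=\rho,\qquad\phi_{n+1}'=\rho(1+\theta X_n)\phi_n'+\rho\theta X_n\phi_n'',\qquad\phi_n''=r_n+\theta\sum_{j<n}r_{n-j}\phi_jX_j.$$
Both $\phi'_n$ and $\phi''_n$ are $\mathcal F_{n-1}$-measurable. For real $a,b$ we have
$$\mathbb E_0|a+bX_1|^q\le(a^2+b^2)^{q/2}\le|a|^q+|b|^q.$$
Applying this conditionally, one toss at a time, gives the second of the two bounds
$$\|\phi_{n+1}'\|_q\le\kappa\|\phi_n'\|_q+\|\phi_n''\|_q,\qquad\|\phi_n''\|_q^q\le|r_n|^q+\sum_{j<n}|r_{n-j}|^q\|\phi_j\|_q^q.$$
Let $[\psi]=(\sum_{n\le N}\|\psi_n\|_q^q)^{1/q}$. These bounds imply
$$[\phi]\le\frac{1+2[\phi'']}{1-\kappa},\qquad[\phi'']\le\|r\|_{\ell^q}\,(1+[\phi]).$$
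For small $\delta$, $[\phi]$ is therefore bounded uniformly in $N$. The same elementary inequality and (2.2) give $\mathbb E_0Z_N^q\le1+[\phi]^q$. So $\mu_\theta\ll\mu_0$, and $\liminf\theta_c\ge\theta$. The last claim follows from Theorem 3.1. ∎

Thus, for each $\gamma\in(1/2,10/19)$, both answers to the third question occur among sequences with $u_n\asymp n^{-\gamma}$.

### 5.3 The pinning model

Suppose that $K(n)=\mathbf P(\tau_1=n)$ is positive and equals $n^{-1-\alpha+o(1)}$, with $0<\alpha<1/2$. For $0<\theta<1$ and $h\in\mathbb R$, let $W_{n,h}$ and $Z_{n,h}$ be defined like $W_n$ and $Z_n$, with each factor $1+\theta X_i$ multiplied by $e^h$. Under $\mu_0$ these are the partition functions of the pinning model with $\pm1$ disorder at inverse temperature $\operatorname{artanh}\theta$. In this normalization the annealed critical point is $h=0$.

By the superadditive ergodic theorem, the free energy is
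$$\mathsf F(h)=\lim_n n^{-1}\log W_{n,h}=\sup_n n^{-1}\mathbb E_0\log W_{n,h}\qquad\mu_0\text{-a.s.}$$
Let $h_c=\inf\{h:\mathsf F(h)>0\}\ge0$. For regularly varying $K$ it is known that $h_c=0$ at weak disorder (Alexander, 2008; Toninelli, 2008; Lacoin, 2010). Cheliotis and den Hollander (2013) give a variational description of $h_c$.

**Corollary 5.2.** We have $h_c=0$ for $\theta<\theta_c$, and $h_c>0$ for $\theta>\theta_c$.

The proof is in Appendix B. As an example, take $K(n)=(-1)^{n+1}\binom\alpha n$, for which $u_n=\Gamma(n+\alpha)/(\Gamma(\alpha)\,n!)$ and $\gamma=1-\alpha$. Gautschi's inequality $n^\gamma\le n!/\Gamma(n+\alpha)\le(n+1)^\gamma$ lets us take $c_1=1/\Gamma(\alpha)$ and $c_2=2^\gamma c_1$. For $0.49\le\alpha<1/2$, (3.2) holds and $\theta_s<1$. So in this range the critical point starts to shift exactly at the $L^2$ threshold.

## 6. Conclusions & Open Questions

The bias can be reconstructed throughout the singular phase, for every renewal process. Under Condition 2.1 the critical bias is given by (3.1), and a singular critical law requires $\theta_c=\theta_s$. Both singular and absolutely continuous critical laws exist, even with the same decay exponent.

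We have not classified all the sequences for which $\theta_c=\theta_s$. For $u_n=(n+1)^{-\gamma}$, our results do not cover $10/19\le\gamma\le2/3$. The value $10/19$ comes from a third moment, and we do not expect it to be optimal. We also do not know whether $\theta_c=\theta_s<1$ always forces singularity at $\theta_c$, or what replaces (3.1) when $U(N)=N^{o(1)}$.

## Appendix A. Two Lemmas on the Unnormalized Filter

The first lemma turns a large moment of the filter into a test. It extends the test of Levin, Pemantle and Peres, which searches for long runs of heads.

**Lemma A.1.** Suppose that $\|W_n\|_q>1$ for some $n$ and some $q>1$. Let $\beta>0$ and $b=\beta q/(q-1)$. For all large $N$ there is an event $\mathcal E_N\in\mathcal F_{2N}$ such that
$$\mu_0(\mathcal E_N)\le N^{1-b},\qquad\mu_\theta(\mathcal E_N^c)\le\mathbf P(R_N<N^\beta)+N^{-1}.$$

*Proof.* The product $\prod_{i=0}^{l-1}W_n^{(in)}$ has $q$th moment $\|W_n\|_q^{ql}$ and takes at most $(l+1)^{2^n}$ values. For large $l$, one of these values $A$ must therefore have $\mu_0$-probability greater than $A^{-q}$. In particular $A>1$. Fix such an $l$ and put $T=ln$. By (2.4),
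$$\mu_0(W_T\ge A)=A^{-r}\qquad\text{for some }r<q.$$
Also $r\ge1$ by Markov's inequality, since $\mathbb E_0W_T=u_T\le1$.

Let $k=\lceil(b/r)\log_AN\rceil$, and let $\mathcal D$ be the event that $W_T^{(iT)}\ge A$ for all $0\le i<k$. Then $\mu_0(\mathcal D)=A^{-rk}\le N^{-b}$. On $\mathcal D$ we have $Z_{kT}\ge A^k$, so
$$\mu_\theta(\mathcal D)\ge A^{-(r-1)k}\ge cN^{-b(1-1/r)},\qquad\text{where }b(1-1/r)<\beta. \tag{A.1}$$
Let $\mathcal E_N$ be the event that $(X_{j+1},X_{j+2},\dots)\in\mathcal D$ for some $0\le j<N$. A union bound gives the first claim.

For the second, let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first renewal at or after $\sigma_i+kT$. Given the renewals and tosses up to $\sigma_i$, the later tosses have law $\mu_\theta$. Whether they lie in $\mathcal D$ is known by time $\sigma_{i+1}$.

Each interval $[\sigma_i,\sigma_{i+1})$ contains at most $kT$ renewals. So on $\{R_N\ge N^\beta\}$, at least $N^\beta/(kT)$ of the $\sigma_i$ are smaller than $N$. Hence
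$$\mu_\theta(\mathcal E_N^c)\le\mathbf P(R_N<N^\beta)+\big(1-\mu_\theta(\mathcal D)\big)^{N^\beta/(kT)}.$$
By (A.1) and $k=O(\log N)$, the last term is at most $\exp(-N^c)$ for large $N$. ∎

The second lemma is a converse above the $L^2$ threshold. There the feedback in (2.2) amplifies the squared predictions, so the likelihood cannot fluctuate much unless the filter becomes large.

**Lemma A.2.** Let $\theta>\theta_s$ and $1<q\le2$. If $\|W_n\|_q\le1$ for all $n$, then $\sup_nZ_n\in L^{q'}(\mu_0)$ for every $q'\in(1,q)$.

*Proof.* All probabilities are under $\mu_0$.

*Step 1: the maximum of the filter.* Fix $t>1$ and $T\geq1$, and let $\pi=\mu_0(\max_{n\le T}W_n>t)$. Restart at the first time at which $W_n>t$, and repeat this $k$ times. By (2.4) and independence,
$$\pi^k\le\mu_0\Big(\max_{n\le kT}W_n>t^k\Big)\le kT\,t^{-qk}.$$
Take $k$th roots, let $k\to\infty$, and then let $T\to\infty$. This gives $\mu_0(\sup_nW_n>t)\le t^{-q}$.

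*Step 2: the maximum of the predictions.* Since $\theta>\theta_s$, we can choose $\ell$ with
$$\eta:=\theta^2\sum_{k=1}^{\ell}u_k^2-1>0.$$
Put
$$G_j=\max_{1\le k\le\ell+1}m_j(j+k),\qquad G=\sup_{j\ge0}G_j,\qquad\sigma=\inf\{j:G_j>t\}.$$
We have $\sigma\ge1$, because $G_0\le1<t$. If $\sigma<\infty$ and the next $\ell+1$ tosses all equal $+1$, then $W_{\sigma+k}\ge m_\sigma(\sigma+k)$ for $1\le k\le\ell+1$. Step 1 therefore gives
$$\mu_0(G>t)\le2^{\ell+1}t^{-q}. \tag{A.2}$$

*Step 3: the squared predictions.* Put
$$Q_j=\sum_{k=1}^{\ell}m_j(j+k)^2,\qquad\Sigma_j=\sum_{i=1}^j\phi_i^2.$$
By (2.2) and the identity $m_{j-1}(j)=\phi_j$,
$$\mathbb E_0[Q_j\mid\mathcal F_{j-1}]=\sum_{k=1}^{\ell}m_{j-1}(j+k)^2+(1+\eta)\phi_j^2\ge Q_{j-1}+\eta\,\phi_j^2.$$
Thus $Q_j-\eta\Sigma_j$ is a submartingale. For $1\le j\le\sigma$, (2.4) gives $Q_j\le4\ell G_{j-1}^2\le4\ell\min(G,t)^2$. Optional stopping at $\sigma\wedge n$ and monotone convergence yield
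$$\eta\,\mathbb E_0\Sigma_\sigma\le4\ell\,\mathbb E_0\min(G,t)^2.$$
As in Lenglart's inequality, we deduce from this and (A.2) that
$$\mu_0(\Sigma_\infty>t^2)\le\mu_0(G>t)+t^{-2}\,\mathbb E_0\Sigma_\sigma\le Ct^{-q}\log(2t).$$
So $\Sigma_\infty^{1/2}\in L^{q'}$ for $q'<q$. By (2.2), the quadratic variation of $Z$ is $\theta^2\Sigma_\infty$. The Burkholder–Davis–Gundy inequality completes the proof. ∎

## Appendix B. Fractional Moment Bounds

Both proofs use the cutting argument of Derrida, Giacomin, Lacoin and Toninelli (2009). It rests on the inequality $(\sum a_i)^s\le\sum a_i^s$ for $a_i\geq0$ and $0<s<1$.

*Proof of Proposition 3.3.* Following Birkner (2004), we condition on the hidden process. Let
$$\mathcal Y=\sum_S\theta^{2|S|}u(S)\mathbf 1_{\{S\subset\tau\}},$$
where $S$ runs over the finite sets of positive integers. By (2.3), $\mathbb E_\theta[Z_n\mid\tau]\le\mathcal Y$. If $\mathcal Y<\infty$ a.s., Fatou's lemma and Lemma 2.2 give $\mu_\theta\ll\mu_0$.

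Fix $N$. For $n\ge N$, let $B_n$ be the part of $\mathcal Y$ that comes from sets with $S\cap[N,\infty)=\{n\}$. Cut a general set at its first element that is at least $N$, move the origin there, and repeat. The pieces left after the last cut contribute at most $2^N$ in total. By the renewal property,
$$\mathbf E\mathcal Y^s\le2^N\sum_{l\ge0}\Big(\sum_{n\ge N}\mathbf EB_n^s\Big)^l.$$
Every set counted in $B_n$ has at most $N$ elements. It is therefore enough to show that $\sum_n\mathbf EB_n^s<1$ at $\theta=\theta_s$ for some $N$ and $s$, since this inequality persists for slightly larger $\theta$.

Let $\theta=\theta_s$. Let $Y_j$ be the part of $\mathcal Y$ with $\max S=j$, and put $Y_0=1$. Then $\mathbf EY_j=v_j\le1$. For $s$ close to one,
$$\sum_{n\ge N}\mathbf EB_n^s\le\sum_{j<N}\mathbf EY_j^s\sum_{n\ge N}u_{n-j}^{1+s}\le CN^{1-s}\sum_{j<N}\bar f(N-1-j)\,\mathbf EY_j^s. \tag{B.1}$$
Since $\gamma>2/3$, we can choose $a$ with $1-\gamma<a<\varepsilon$. Put $M=\lfloor N^a\rfloor$, and split $Y_j=Y_j'+Y_j''$ according to whether $|S|\le M$ or $|S|>M$.

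The variable $Y_j''$ vanishes unless $R_N>M$. Hölder's inequality gives $\mathbf E(Y_j'')^s\le\mathbf P(R_N>M)^{1-s}$. By (2.1) and $U(N)\le CN^{1-\gamma}$, this decays faster than any power of $N$.

For the other part, let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. Then
$$\sum_{j<N}\bar f(N-1-j)\,\mathbf EY_j'=P(\xi_1+\dots+\xi_{M+1}\ge N)\le\frac{(M+1)\,E\min(\xi,N)}{N}\le CN^{a-\varepsilon}.$$
Using $\bar f\le\bar f^s$ and the inequalities of Jensen and Hölder, we bound (B.1) by
$$CN^{2(1-s)-s(\varepsilon-a)}+o(1).$$
For $s$ close enough to one, this tends to zero as $N\to\infty$. ∎

*Proof of Corollary 5.2.* With $M=\lceil N^{\alpha/2}\rceil$, we have
$$\mathbf P(R_N<N^{\alpha/2})\le\mathbf P(\tau_M\ge N)\le\frac{M\,\mathbf E\min(\tau_1,N)}{N}\le N^{-\alpha/2+o(1)}. \tag{B.2}$$

*The case $\theta<\theta_c$.* We argue as in Lacoin (2010). Let $h>0$. The limit $Z_\infty$ is positive with positive probability. By (B.2), the part of $Z_N$ that comes from paths with $R_N<N^{\alpha/2}$ tends to zero in $L^1$. So, for large $N$,
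$$\mu_0\big(Z_{N,h}\ge c\,e^{hN^{\alpha/2}}\big)\ge c.$$
For large $N$ we also have, for all tosses, $Z_{N,h}\ge\mathbf P(\tau_1>N)\ge N^{-1}$ and
$$W_{N+1,h}\ge(1-\theta)\min_{j\le N+1}K(j)\,Z_{N,h}\ge N^{-2}Z_{N,h}.$$
Hence $\mathbb E_0\log W_{N+1,h}>0$ for large $N$, and $\mathsf F(h)>0$.

*The case $\theta>\theta_c$.* Here $\theta>\theta_s$ and $\mu_\theta\perp\mu_0$. By Lemma A.2, for every $q\in(1,2]$ there is $n$ with $\|W_n\|_q>1$. Let $D=8/\alpha$. Apply Lemma A.1 with $\beta=\alpha/2$, and with $q$ so close to one that $b-1>D$. For large $N$, Hölder's inequality and (B.2) give
$$\mathbb E_0Z_{2N}^s\le\mu_0(\mathcal E_N)^{1-s}+\mu_\theta(\mathcal E_N^c)^s\le N^{-(b-1)(1-s)}+N^{-\alpha s/3}.$$
Fix $s<1$ such that $D(1-s)<\alpha s/3$ and $s(1+\alpha/2)\ge1+\alpha/4$. For $n>2N$, now put
$$B_n=\mathbf E[\Lambda_n;\ n\text{ is the first renewal after }2N].$$
Since $\mathbb E_0[\sum_nB_n\mid\mathcal F_{2N}]=Z_{2N}$, concavity gives
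$$\sum_{n\le N^D}\mathbb E_0B_n^s\le N^{D(1-s)}\,\mathbb E_0Z_{2N}^s\to0.$$
For $n>N^D$ we have $\mathbb E_0B_n\le\sum_{j\le2N}K(n-j)\le CNn^{-1-\alpha/2}$. Therefore
$$\sum_{n>N^D}\mathbb E_0B_n^s\le CN^{1-D\alpha/4}\to0.$$

Fix $N$ with $\sum_n\mathbb E_0B_n^s<1$. Then choose $h>0$ with $e^{sh(2N+1)}\sum_n\mathbb E_0B_n^s<1$. Cut each renewal path at its first point after $2N$, and repeat from there, as in the previous proof. This gives $\mathbb E_0(\sum_nW_{n,h})^s<\infty$. So $W_{n,h}\to0$ a.s., $\mathsf F(h)\le0$, and $h_c\ge h>0$. ∎
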